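\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Convolution on arbitrary convex hypersurfaces]{Convolution with affine surface measure on arbitrary convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convolution with the affine surface measure of a convex body in $\bbr^n$ is expected to map $L^p$ to $L^{p'}$ for $1+1/n\leq p\leq 2$. We prove that this is asymptotically correct: the bound holds for $1+o(1)\leq p\leq 2$ as $n\to\infty$, with no smoothness or multiplicity hypothesis. In every dimension we also obtain sharp estimates along most of each lower edge of the conjectured range. The conjectured endpoint itself is not reached.
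\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is a convex body in $\bbr^n$, where $n\geq 2$. No regularity is assumed. By Alexandrov's theorem the Gauss curvature $\kappa$ of $\partial K$ exists almost everywhere with respect to surface measure $S$, and so the following definition makes sense.

\begin{definition}[Affine surface measure]
The affine surface measure of $K$ is the measure on $\partial K$ given by
\[d\sigma_K=\kappa^{1/(n+1)}\,dS.\]
We call a pair of exponents $(p,q)$ admissible if there is a constant $C=C(n,p,q)$ such that
\[\norm{\sigma_K\ast f}_q\leq C\norm{f}_p\]
for all $f$ and all convex bodies $K$ contained in the unit ball.
\end{definition}

The restriction to the unit ball is only a normalisation, since $\sigma_K$ is equivariant under volume-preserving affine maps. The total mass of $\sigma_K$ is then bounded, so $(p,p)$ is always admissible. In the other direction, the example of the sphere \cite{Li73,St70} shows that $(1/p,1/q)$ must lie in the triangle with vertices
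\[(0,0),\qquad (1,1),\qquad\text{and}\qquad \Big(\frac{n}{n+1},\frac{1}{n+1}\Big).\]
A principle going back to Drury \cite{Dr90} is that the affine weight should exactly compensate for any degeneracy of curvature. For convex hypersurfaces this predicts the following.

\begin{conjecture}\label{conj}
The pair $(\frac{n+1}{n},n+1)$ is admissible, and hence so is every pair in the triangle above.
\end{conjecture}

Oberlin \cite{Ob00} proved this estimate for indicator functions, and Gressman \cite{Gr13} for general functions. In both results the constant depends on the number of points in which $n$ translates of the hypersurface can meet transversally. Convexity bounds this number when $n=2$, but not when $n\geq 3$. We know of no published estimate with $q>p$ that covers all convex bodies in any dimension $n\geq 3$. Our main result is as follows.

\begin{theorem}\label{th-main}
The pair $(p,p')$ is admissible whenever
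\begin{equation}\label{eq-main1}
1+50\cdot 2^{-\sqrt{\log_2 n}}\leq p\leq 2.
\end{equation}
Furthermore, if $m=\lfloor (n+1)/2\rfloor$, then $(p,np)$ is admissible whenever
\begin{equation}\label{eq-main2}
p>\frac{n+1}{n}\cdot\frac{n+2m}{n+m}.
\end{equation}
\end{theorem}

Conjecture~\ref{conj} would give the threshold $p\geq 1+1/n$ in both statements. The first statement shows that the largest admissible gain $1/p-1/q$ tends to $1$ as $n\to\infty$, as the conjecture predicts. It has content only for large $n$.

The second statement has content in every dimension, and the exponent $np$ in it cannot be increased. The factor $(n+2m)/(n+m)$ is $4/3$ for even $n$ and $(4n+2)/(3n+1)$ for odd $n$. With duality, it therefore covers about three quarters of each of the two lower edges of the triangle.

We stress that Theorem~\ref{th-main} falls short of Conjecture~\ref{conj} in each fixed dimension, and that the error term in \eqref{eq-main1} decays much more slowly than $1/n$.

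The proof uses no Fourier analysis. Although $n$ translates of a convex graph may meet many times, the gradients at each meeting point span a simplex, and these simplices have disjoint interiors. The meeting points can therefore be counted with weights given by any finite measure on the space of gradients. Most of our work goes into designing this measure. For \eqref{eq-main1} we also vary the number of translates according to the shape of the set of gradients.

\subsection{Application 1: Unweighted averages}
Theorem~\ref{th-main} transfers to ordinary surface measure as soon as some negative power of the curvature is integrable.

\begin{corollary}\label{cor-surface}
Let $(p,q)$ be one of the pairs in Theorem~\ref{th-main}. Suppose that $\int_{\partial K}\kappa^{-\beta}\,dS<\infty$ for some $\beta>0$, and let
\[\theta=\frac{\beta(n+1)}{1+\beta(n+1)}.\]
Then convolution with surface measure on $\partial K$ maps $L^{p/\theta}$ to $L^{q/\theta}$.
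\end{corollary}

For fixed $\beta$ the resulting gain again tends to $1$ with the dimension.

\subsection{Application 2: Sumsets}
Elekes, Nathanson, and Ruzsa \cite{ENR00} showed that finite subsets of strictly convex curves grow under addition. The following is a continuous counterpart for hypersurfaces.

\begin{corollary}\label{cor-sum}
Let $(p,q)$ be one of the pairs in Theorem~\ref{th-main}, and let $K$ be contained in the unit ball. For all compact $A\subseteq\partial K$ and $B\subset\bbr^n$,
\[\abs{A+B}\gg \sigma_K(A)^p\abs{B}^{p/q}.\]
\end{corollary}

Section~\ref{sec-mult} describes the multiplicity problem and reduces to the case of a graph, and Section~\ref{sec-apps} deduces the corollaries. Theorem~\ref{th-main} is proved in Sections~\ref{sec-count} and \ref{sec-lower}.

\subsection{Notation and conventions}
We write $d=n-1$ and $Q=[-1,1]^d$, and $p'$ is the exponent dual to $p$. All sets are Borel, and $\abs{A}$ is the Lebesgue measure of $A$ in the relevant Euclidean space. The notation $X\ll Y$ means that $X\leq CY$, where $C$ may depend on $n$, on the Lebesgue exponents, and on a parameter $\epsilon$. Constants never depend on the convex body.

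\section{Multiplicity}\label{sec-mult}

\subsection{Earlier approaches}
For smooth hypersurfaces with non-vanishing curvature the endpoint estimate is due to Littman \cite{Li73} and Strichartz \cite{St70}, who used the decay of the Fourier transform. To obtain the affine estimate in this way one would want optimal decay for $\kappa^{1/2}\,dS$. In high dimensions this fails even for convex hypersurfaces of finite type \cite{CDMM90}.

The arguments of Oberlin \cite{Ob99,Ob00} and Gressman \cite{Gr13} are instead related to Drury's work on $k$-plane transforms \cite{Dr84}. One takes $n$ points $s_i$ of the hypersurface and makes the change of variables
\[(y,s_1,\ldots,s_n)\mapsto (y-s_1,\ldots,y-s_n).\]
We use the same change of variables. Its multiplicity is bounded for algebraic hypersurfaces of bounded degree, by B\'ezout's theorem.

Convexity gives no such bound. If $\phi(\xi)=\abs{\xi}^2$ on $\bbr^2$, then the graphs of $\phi(\xi+je_1)-j^2$, for $j=0,1,2$, share a curve lying over $\xi_1=0$. Now add $N^{-3}\sin(N\xi_2)$ to $\phi$ near the line $\xi_1=2$. For large $N$ the function remains uniformly convex, but the three graphs meet transversally at $\gg N$ points in a bounded region.

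\subsection{Reduction to a graph}
Let $K$ lie in the unit ball. Up to a null set, $\partial K$ is covered by $2n$ pieces according to the position and sign of the largest coordinate of the outer normal. By symmetry it suffices to treat the piece on which this coordinate is the last one, and is negative.

Let $\phi:\bbr^d\to\bbr$ be the supremum of the affine functions with gradient in $Q$ whose graphs lie below $K$. This is a convex Lipschitz function with gradient in $Q$, and our piece lies in its graph over $Q$. Two convex functions have the same Hessian at almost every point where they agree. Hence on this piece $\sigma_K$ is dominated by the image of the measure
\[d\sigma(\xi)=(\det D^2\phi(\xi))^{1/(n+1)}\,d\xi\]
under $\gamma(\xi)=(\xi,\phi(\xi))$. We fix such a $\phi$ from now on, and a subset $\Omega\subseteq Q$ of full measure on which $\phi$ is twice differentiable in Alexandrov's sense. It suffices to bound
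\[Tf(y)=\int_\Omega f(y-\gamma(\xi))\,d\sigma(\xi).\]
The next lemma is the only property of the affine weight that we need.

\begin{lemma}\label{lem-holder}
If $A\subseteq\Omega$ and $\nabla\phi(A)\subseteq U$ then
\[\sigma(A)^{n+1}\leq\abs{A}^n\abs{U}.\]
In particular $\sigma(\Omega)\ll 1$.
\end{lemma}
\begin{proof}
The function $\det D^2\phi$ is the density of the absolutely continuous part of the Monge--Amp\`ere measure of $\phi$ (see \cite[Section 4]{Mc97}). Hence $\int_A\det D^2\phi\leq\abs{U}$, and the claim follows from H\"older's inequality.
\end{proof}

\section{Proofs of the applications}\label{sec-apps}

\begin{proof}[Proof of Corollary~\ref{cor-surface}]
After a dilation and translation we may assume that $K$ lies in the unit ball. Since $\theta/(n+1)=\beta(1-\theta)$, H\"older's inequality gives the pointwise bound
\[\abs{S\ast f}\leq\big(\sigma_K\ast\abs{f}^{1/\theta}\big)^\theta\Big(\int\kappa^{-\beta}\,dS\Big)^{1-\theta}.\]
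We now take $L^{q/\theta}$ norms and apply Theorem~\ref{th-main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sum}]
We have $\sigma_K\ast 1_{-(A+B)}\geq\sigma_K(A)$ on $-B$. By Theorem~\ref{th-main} it follows that $\sigma_K(A)\abs{B}^{1/q}\ll\abs{A+B}^{1/p}$.
\end{proof}

\section{Consequences of a weighted count of simplices}\label{sec-count}

Let $1\leq k\leq d$, and let $\pi:\bbr^d\to\bbr^k$ be the projection onto some $k$ of the coordinates. For $\xi=(\xi_0,\ldots,\xi_k)\in\Omega^{k+1}$, let $\Delta_\pi(\xi)$ be the interior in $\bbr^k$ of the convex hull of
\[\pi\nabla\phi(\xi_0),\ldots,\pi\nabla\phi(\xi_k).\]
Given a finite measure $\nu$ on $\bbr^k$ and a set $N\subseteq\Omega$, we define
\[\Phi_{\pi,\nu}(N)=\int_{N^{k+1}}\abs{\Delta_\pi(\xi)}\,\nu(\Delta_\pi(\xi))\,d\xi.\]
The following lemma replaces the multiplicity hypothesis.

\begin{lemma}\label{lem-count}
Let $E\subset\bbr^n$ be contained in a unit cube, and let
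\[N_y=\{\xi\in\Omega: y-\gamma(\xi)\in E\}.\]
Then
\[\int_{\bbr^n}\Phi_{\pi,\nu}(N_y)\,dy\ll\nu(\bbr^k)\abs{E}^{k+1}.\]
\end{lemma}
\begin{proof}
We may suppose that $\pi$ selects the first $k$ coordinates. Write $y=(y',y'',y_n)$ with $y'\in\bbr^k$ and $y''\in\bbr^{d-k}$. Fix $y''$, and consider the Lipschitz map
\[\Psi(y',y_n,\xi_0,\ldots,\xi_k)=(y-\gamma(\xi_0),\ldots,y-\gamma(\xi_k))\]
from $\bbr^{(k+1)n}$ to itself. To compute its Jacobian, we replace each $\xi_i$ by the variable $(y',y'')-\xi_i$. What remains is the determinant of the matrix with rows $(-\pi\nabla\phi(\xi_i),1)$, which has absolute value $k!\abs{\Delta_\pi(\xi)}$.

Suppose that two distinct points $(y',y_n,\xi)$ and $(\tilde y',\tilde y_n,\tilde\xi)$, with $\xi,\tilde\xi\in\Omega^{k+1}$, have the same image under $\Psi$. Put $h=\tilde y'-y'$ and $b=\tilde y_n-y_n$. For every $i$ we have
\[\tilde\xi_i-\xi_i=(h,0)\qquad\text{and}\qquad\phi(\tilde\xi_i)-\phi(\xi_i)=b.\]
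Since the points are distinct, $h\neq 0$. By convexity,
\[h\cdot\pi\nabla\phi(\xi_i)\leq b\leq h\cdot\pi\nabla\phi(\tilde\xi_i)\]
for every $i$. The open simplices $\Delta_\pi(\xi)$ and $\Delta_\pi(\tilde\xi)$ therefore lie on opposite sides of a hyperplane, and are disjoint.

It follows that the sum of $\nu(\Delta_\pi(\xi))$ over any fibre of $\Psi$ is at most $\nu(\bbr^k)$. The area formula now gives
\[k!\iint\Phi_{\pi,\nu}(N_y)\,dy'\,dy_n\leq\nu(\bbr^k)\abs{E}^{k+1}.\]
Finally, $N_y$ is empty unless $y''$ lies in a fixed cube of side $3$, and we integrate over this cube. (When $k=d$ this last step is not needed.)
\end{proof}

Recall that $T$ has restricted weak type $(p,q)$ if
\[\abs{\{T1_E\geq t\}}\ll t^{-q}\abs{E}^{q/p}\]
for all sets $E$ and all $t>0$. Lemma~\ref{lem-count} reduces such estimates to lower bounds for $\Phi$. It is important that $k$ may depend on $N$ in the following statement.

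\begin{lemma}\label{lem-weak}
Let $1\leq p\leq q<\infty$. Suppose that there is a family of $O(1)$ triples $(k,\pi,\nu)$, each with $k+1\geq q/p$ and $\nu(\bbr^k)\ll 1$, with the following property. Whenever $N\subseteq\Omega$ and $\sigma(N)\geq t>0$, some triple in the family satisfies
\[\Phi_{\pi,\nu}(N)\gg t^{p(k+1)}.\]
Then $T$ has restricted weak type $(p,q)$.
\end{lemma}
\begin{proof}
Suppose first that $E$ lies in a unit cube. Then $T1_E(y)=\sigma(N_y)$, and this is supported on a set of measure $O(1)$. By Lemma~\ref{lem-count} and Markov's inequality, the set of $y$ such that $\sigma(N_y)\geq t$ and a given triple applies has measure
\[\ll\min\big(1,(t^{-p}\abs{E})^{k+1}\big)\leq(t^{-p}\abs{E})^{q/p}.\]
Summing over the triples proves the estimate in this case.

In general we cut $E$ into pieces $E_j$ using a grid of unit cubes. At each point only $O(1)$ of the functions $T1_{E_j}$ are non-zero, and so
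\[\abs{\{T1_E\geq t\}}\ll t^{-q}\sum_j\abs{E_j}^{q/p}\leq t^{-q}\abs{E}^{q/p}.\qedhere\]
\end{proof}

\section{Bounding $\Phi_{\pi,\nu}(N)$ from below}\label{sec-lower}

The measure $\nu$ has to be chosen before $N$ is known. We will build it from the gradients at a few random points of $\Omega$, and pay for the event that these points all land in $N$. This is in the spirit of the point selection arguments used to construct weak $\epsilon$-nets \cite{ABFK92,Ba82}.

We first find an ellipsoid in which a large part of $\nabla\phi(N)$ is well spread. Selecting a convex set by maximising a slightly weighted mass is a familiar device; compare Christ \cite{Ch11}.

\begin{lemma}\label{lem-reg}
Let $0<\epsilon\leq 1$, and let $N\subseteq\Omega$ satisfy $\sigma(N)\geq t>0$. There exist $0<\alpha\leq 1/2$, lengths $1\geq\ell_1\geq\cdots\geq\ell_d>0$, a point $v_0$, and an orthonormal basis $e_1,\ldots,e_d$ of $\bbr^d$ such that
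\begin{equation}\label{eq-size}
\alpha^n\ell_1\cdots\ell_d\gg t^{n+1+\epsilon}
\end{equation}
and the following holds. Let
\[\Lambda v=\big(\ell_i^{-1}(v-v_0)\cdot e_i\big)_{i=1}^d\qquad\text{and}\qquad U=\{v:\abs{\Lambda v}\leq d^{3/2}\}.\]
For any collection of at most $4^n$ affine hyperplanes, there is a set of $\xi\in N$ of measure at least $\alpha$ on which $\nabla\phi(\xi)\in U$ and $\Lambda\nabla\phi(\xi)$ is at distance $\gg 1$ from each of the hyperplanes.
\end{lemma}
\begin{proof}
Let $\rho=\epsilon/(2(n+1)^2)$, and write $\mu(W)=\sigma(\{\xi\in N:\nabla\phi(\xi)\in W\})$. By Lemma~\ref{lem-holder} we have $\mu(W)\ll\abs{W}^{1/(n+1)}$. The supremum of $\mu(W)/\abs{W}^\rho$ over convex bodies $W\subseteq Q$ is therefore finite, and taking $W=Q$ shows that it is $\gg t$.

Fix $W$ attaining at least half of this supremum. Then
\[t\abs{W}^\rho\ll\mu(W)\ll\abs{W}^{1/(n+1)}.\]
Since $\rho\leq 1/(2(n+1))$ and $\abs{W}\ll 1$, this gives $\abs{W}\gg t^{2(n+1)}$, and hence
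\[\mu(W)^{n+1}\gg t^{n+1+\epsilon}.\]
Let the John ellipsoid of $W$ have centre $v_0$, and semi-axes of length $\sqrt{d}\,\ell_i$ in the directions $e_i$. Then $\ell_i\leq 1$, and $W\subseteq U$, and $\abs{W}\asymp\ell_1\cdots\ell_d$.

Let $W'$ be the part of $W$ that $\Lambda$ sends to within distance $c$ of a given hyperplane. This set is convex and $\abs{W'}\ll c\abs{W}$, so the choice of $W$ implies $\mu(W')\ll c^\rho\mu(W)$. If $c$ is a sufficiently small constant then removing $4^n$ such sets leaves at least half of $\mu(W)$. By Lemma~\ref{lem-holder}, the corresponding set $A\subseteq N$ satisfies
\[\abs{A}^n\abs{W}\gg t^{n+1+\epsilon}.\]
We may thus take $\alpha$ to be a small constant multiple of $(t^{n+1+\epsilon}/\abs{W})^{1/n}$. Since $\abs{A}\leq 2^d$, this constant can be chosen so that $\alpha\leq 1/2$.
\end{proof}

In the next two lemmas $\alpha$, $\ell_i$, $\Lambda$, and $U$ are those attached to $N$ by Lemma~\ref{lem-reg}.

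\subsection{A bound for the line of duality}
Our first measure is concentrated near random affine subspaces. Each random point costs a factor of $\alpha$, and each point after the first identifies one more of the long directions of $U$.

\begin{lemma}\label{lem-flat}
For each coordinate projection $\pi$ there is a measure $\nu_\pi$ of mass $O(1)$, depending only on $\phi$ and $\pi$, with the following property. For every $N$ as above and all $1\leq s<k\leq d$, there is some $\pi:\bbr^d\to\bbr^k$ such that
\[\Phi_{\pi,\nu_\pi}(N)\gg\alpha^{k+1+s}\,\frac{(\ell_1\cdots\ell_k)^2}{\ell_s^{k-s}}.\]
\end{lemma}
\begin{proof}
For $\eta\in\Omega^s$ let $P(\eta)$ be the affine span of $\nabla\phi(\eta_1),\ldots,\nabla\phi(\eta_s)$. We let $\nu_\pi$ be the measure on $[-1,1]^k$ with density
\[z\mapsto\sum_{1\leq s<k}\int_{\Omega^s}\dist(z,\pi P(\eta))^{s-k}\,d\eta.\]
The subspace $\pi P(\eta)$ has codimension at least $k-s+1$ in $\bbr^k$. The singularity is therefore integrable, uniformly in $\eta$, and $\nu_\pi$ has mass $O(1)$.

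For $0\leq j\leq d$, call a tuple in $N^{j+1}$ spread if its gradients lie in $U$ and the first $j$ coordinates of their images under $\Lambda$ span a simplex of volume $\gg 1$ in $\bbr^j$. (The second condition is vacuous when $j=0$.) The spread tuples have measure at least $\alpha^{j+1}$. Indeed, we can choose the points one at a time, at each step applying Lemma~\ref{lem-reg} to a hyperplane of the form $H\times\bbr^{d-j}$ that contains the images of the earlier gradients.

Let $\eta\in N^s$ be spread and let $v\in U$. There is an affine combination of the $\nabla\phi(\eta_i)$, with coefficients $O(1)$, that has the same components as $v$ in the directions $e_1,\ldots,e_{s-1}$. For $i\geq s$, its component in the direction $e_i$ differs from that of $v$ by $O(\ell_i)$. Thus $\dist(v,P(\eta))\ll\ell_s$. It follows that, for every $\pi:\bbr^d\to\bbr^k$, the density of $\nu_\pi$ is $\gg\alpha^s\ell_s^{s-k}$ throughout $\pi U\cap[-1,1]^k$.

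Now let $\xi\in N^{k+1}$ be spread. Its gradients span a simplex in $\bbr^d$ of $k$-dimensional volume $\gg\ell_1\cdots\ell_k$, as can be seen by projecting orthogonally onto the span of $e_1,\ldots,e_k$. By the Cauchy--Binet formula, some coordinate projection $\pi$ satisfies
\[\abs{\Delta_\pi(\xi)}\gg\ell_1\cdots\ell_k.\]
By the pigeonhole principle, a single $\pi$ works for a set of $\xi$ of measure $\gg\alpha^{k+1}$. For these $\xi$ we have $\Delta_\pi(\xi)\subseteq\pi U\cap[-1,1]^k$, whence
\[\nu_\pi(\Delta_\pi(\xi))\gg\alpha^s\ell_s^{s-k}\ell_1\cdots\ell_k.\]
Multiplying these three bounds completes the proof.
\end{proof}

If all the $\ell_i$ were equal to some $L$, and $s$ were much smaller than $k$, then the bound in Lemma~\ref{lem-flat} would be roughly $(\alpha L)^k$, which is what we want. In general there is a loss when $\ell_s$ is much larger than $\ell_k$. There is also a gain when $\ell_k$ is larger than the geometric mean of all the lengths. The next lemma finds $s$ and $k$ for which the gain essentially pays for the loss.

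\begin{lemma}\label{lem-pigeon}
Let $M\geq 1$ be an integer, let $R=2^M$, and suppose that $d\geq 2R^{M+2}$. If $1\geq x_1\geq\cdots\geq x_d$ and $\sum x_i=0$, then there exist integers $s\geq 1$ and $k=Rs\leq d$ such that
\[\max(x_s,0)-2x_k\leq 3/R.\]
\end{lemma}
\begin{proof}
Suppose that $x_{R^i}\geq 2^{-i}$ for some $1\leq i\leq M$, and take the least such $i$. Let $s=R^{i-1}$ and $k=R^i$. Then $x_s\leq 2^{1-i}\leq 2x_k$, which is more than we need.

Otherwise, let $s=R^M$ and $k=R^{M+1}$, so that $x_s\leq 1/R$. Since
\[0=\sum x_i\leq k+(d-k)x_k,\]
we also have $x_k\geq -k/(d-k)\geq -1/R$, and the claim follows.
\end{proof}

\subsection{A bound for the edges of the triangle}
To obtain estimates on the line $q=np$ we must take $k=d$. Here we use Radon's theorem, which allows us to place a point inside a simplex using only about $n/2$ random points.

\begin{lemma}\label{lem-radon}
Let $m=\lfloor(n+1)/2\rfloor$ and let $\pi$ be the identity map on $\bbr^d$. There is a measure $\nu$ of mass $O(1)$, depending only on $\phi$, such that for every $N$ as above
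\[\Phi_{\pi,\nu}(N)\gg\alpha^nV^2+\alpha^{n+m}V,\]
where $V=\ell_1\cdots\ell_d$.
\end{lemma}
\begin{proof}
Let $\nu=\nu_0+\nu_1+\cdots+\nu_m$, where $\nu_0$ is Lebesgue measure on $Q$. For $a\geq 1$ we define $\nu_a$ as follows. Let $\Sigma_a=\{\lambda\in[0,1]^a:\sum\lambda_j=1\}$, with its uniform probability measure. Then $\nu_a$ is the image of the product measure on $\Omega^a\times\Sigma_a$ under the map
\[(\eta,\lambda)\mapsto\sum_j\lambda_j\nabla\phi(\eta_j).\]

Consider sequences in $N$ whose gradients lie in $U$, and refer to $\Lambda\nabla\phi(\xi)$ as the image of $\xi$. Call such a sequence separated if the image of each term is at distance $\gg 1$ from the affine span of any $d$ or fewer earlier images. By Lemma~\ref{lem-reg}, a separated sequence with fewer than $2n$ terms can be extended by any point from a set of measure at least $\alpha$.

Any $n$ images in a separated sequence span a simplex of volume $\asymp 1$, and so the corresponding gradients span a simplex of volume $\asymp V$. Considering separated sequences of length $n$ already gives $\Phi_{\pi,\nu_0}(N)\gg\alpha^nV^2$.

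Now take a separated sequence of length $n+1$. Its images satisfy an affine dependence whose coefficients are, up to sign, the volumes of the simplices spanned by $n$ of them. We split the images according to these signs. Write $w_1,\ldots,w_a$ for the smaller class and $u_0,\ldots,u_{n-a}$ for the other, so that $1\leq a\leq m$. After normalising the dependence we have
\begin{equation}\label{eq-radon}
\sum_{j=1}^a\lambda_j^*w_j=\sum_{i=0}^{n-a}\beta_i^*u_i,
\end{equation}
where both sides are convex combinations and all the coefficients are $\gg 1$. Extend the separated sequence by $a-1$ further terms, with images $u_{n-a+1},\ldots,u_d$.

We claim that, for a proportion $\gg 1$ of all $\lambda\in\Sigma_a$, the point $\sum\lambda_jw_j$ lies in the interior of the simplex spanned by $u_0,\ldots,u_d$. When $a=1$ this is just \eqref{eq-radon}, so suppose that $a\geq 2$.

Let $\beta_i(\lambda)$ be the barycentric coordinates of $\sum\lambda_jw_j$ with respect to this simplex. These are affine functions on the hyperplane $\sum\lambda_j=1$, with gradients $O(1)$. By \eqref{eq-radon}, the affine map
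\[B(\lambda)=(\beta_{n-a+1}(\lambda),\ldots,\beta_d(\lambda))\in\bbr^{a-1}\]
vanishes at $\lambda^*$. Consider its values at the first $a-1$ vertices of $\Sigma_a$. Their determinant is, up to sign, the volume of the simplex spanned by
\[u_0,\ldots,u_{n-a},w_1,\ldots,w_{a-1}\]
divided by the volume of the simplex spanned by $u_0,\ldots,u_d$. This ratio is $\gg 1$, and hence both $B$ and $B^{-1}$ have Lipschitz constant $O(1)$.

For a small constant $c>0$, the set $B^{-1}((0,c)^{a-1})$ therefore has measure $\gg 1$ and lies within $O(c)$ of $\lambda^*$. Since the coefficients in \eqref{eq-radon} are $\gg 1$, this set is contained in $\Sigma_a$, and all of $\beta_0,\ldots,\beta_d$ are positive on it. This proves the claim.

By the pigeonhole principle, the same splitting occurs for a set of separated sequences of length $n+1$ of measure $\gg\alpha^{n+1}$. After extending and relabelling, we obtain a set of tuples $(\eta,\xi)\in N^a\times N^n$ of measure $\gg\alpha^{n+a}$. For each of these tuples, $\abs{\Delta_\pi(\xi)}\gg V$, and $\sum\lambda_j\nabla\phi(\eta_j)\in\Delta_\pi(\xi)$ for a proportion $\gg 1$ of $\lambda\in\Sigma_a$. By Fubini's theorem,
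\[\Phi_{\pi,\nu_a}(N)\gg\alpha^{n+a}V\geq\alpha^{n+m}V.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}
We use the following form of the Marcinkiewicz interpolation theorem \cite[Chapter V]{SW71}. Suppose that a linear operator has restricted weak types $(p_0,q_0)$ and $(p_1,q_1)$, where $p_0\neq p_1$, $q_0\neq q_1$, and $p_i\leq q_i$. Then it maps $L^p$ to $L^q$ whenever $(1/p,1/q)$ lies in the interior of the segment joining the two points $(1/p_i,1/q_i)$.

\begin{proof}[Proof of Theorem~\ref{th-main}]
We begin with \eqref{eq-main1}, and may assume that this range is non-empty. In particular $d\geq 16$. Let
\[M=\big\lfloor\sqrt{\log_2d}\big\rfloor-1\geq 1\qquad\text{and}\qquad R=2^M.\]
Then $d\geq 2^{(M+1)^2}=2R^{M+2}\geq 8R$ and $1/R\leq 8\cdot 2^{-\sqrt{\log_2n}}$. Put
\[p_0=\Big(1+\frac3d\Big)\Big(1+\frac4R\Big),\]
so that
\[1+\frac4R\leq p_0\leq 1+\frac6R<1+50\cdot 2^{-\sqrt{\log_2n}}\leq 2.\]

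Suppose that $\sigma(N)\geq t>0$, and apply Lemma~\ref{lem-reg} with $\epsilon=1$. Let
\[L=(\ell_1\cdots\ell_d)^{1/d}\qquad\text{and}\qquad\delta=\alpha L\leq 1/2.\]
By \eqref{eq-size} we have $\delta^d\geq\alpha^nL^d\gg t^{d+3}$.

Define $x_i$ by $\ell_i=L\delta^{-x_i}$. The $x_i$ are non-increasing and sum to zero, and $x_1\leq 1$ because $\ell_1\leq 1\leq L/\delta$. Take $s$ and $k=Rs$ from Lemma~\ref{lem-pigeon}. By Lemma~\ref{lem-flat} there is a projection $\pi:\bbr^d\to\bbr^k$ such that
\begin{align*}
\Phi_{\pi,\nu_\pi}(N)
&\gg\alpha^{k+1+s}\ell_k^{2k}\ell_s^{s-k}\\
&=\alpha^{k+1+s}L^{k+s}\delta^{(k-s)x_s-2kx_k}\\
&\geq\delta^{k+1+s+3k/R}\\
&\geq\delta^{(k+1)(1+4/R)}\gg t^{p_0(k+1)}.
\end{align*}
Only values $k\geq R$ occur here, and
\[1\leq\frac{p_0'}{p_0}=\frac{1}{p_0-1}\leq R.\]
Lemma~\ref{lem-weak} therefore shows that $T$ has restricted weak type $(p_0,p_0')$. Since $\sigma(\Omega)\ll 1$, the operator $T$ is also bounded on $L^2$. By interpolation it maps $L^p$ to $L^{p'}$ for all $p_0<p\leq 2$, and this includes the range \eqref{eq-main1}.

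We turn to \eqref{eq-main2}. Let $\theta=m/(n+m)$, so that $m(1-\theta)=n\theta$. Suppose that $\sigma(N)\geq t>0$, and apply Lemma~\ref{lem-reg} with an arbitrary $0<\epsilon\leq 1$. Taking a weighted geometric mean of the two terms in Lemma~\ref{lem-radon}, and then using \eqref{eq-size}, we find that
\[\Phi_{\pi,\nu}(N)\gg(\alpha^nV^2)^\theta(\alpha^{n+m}V)^{1-\theta}=(\alpha^nV)^{1+\theta}\gg t^{(n+1+\epsilon)(1+\theta)}.\]
Since $t\ll 1$ and $\epsilon$ is arbitrary, the left-hand side is $\gg t^{pn}$ for any fixed
\[p>\frac{(n+1)(1+\theta)}{n}=\frac{n+1}{n}\cdot\frac{n+2m}{n+m}.\]
By Lemma~\ref{lem-weak} with $k+1=n$, the operator $T$ has restricted weak type $(p,np)$ for every such $p$. This range is open, so interpolation gives the strong type estimates as well.
\end{proof}

\end{document}
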